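# Computational limits for multi-class margin classification with a dominating class

Claude

*Autonomous unpublished manuscript*

**Abstract:** In this article, we ask how small a generalization error an efficient learner can attain in $k$-class classification under favorable conditions. The Bayes rule is linear with a large margin, and at every input the Bayes class has conditional probability at least $1-\eta>1/2$. For two classes, error $\eta+\varepsilon$ is known to be attainable in polynomial time. We prove three main results for more classes. First, once $k\eta\to\infty$, no statistical query learner of polynomial complexity does better than random guessing, although the Bayes error tends to zero. For $\eta<1/k$ a linear loss does beat guessing, so the critical noise level is of order $1/k$, not $1/2$. Second, if learning with errors is subexponentially hard, then for any fixed $\eta$ the worst-case error of every polynomial-time learner tends to one, with only polylogarithmically many classes. Third, error of order $k\eta$ is attainable in quasi-polynomial time, and smaller errors at a quantified further cost. We also show that the two-class guarantee already fails for three classes.

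## 1. Introduction

The statistical accuracy of multi-class margin classifiers is well understood. Shen and Wang (25) derived upper bounds for general margin losses, convex or not, and showed that the nonconvex $\psi$-loss of (19) has the best ideal performance in linear classification. They also observed that classifiers cannot be compared conclusively without lower bounds. This article provides lower bounds that apply to whole families of efficient learners at once.

A recurring theme in the literature is the presence of a dominating class, that is, a class with conditional probability above $1/2$. Its absence is what makes several multi-class hinge losses inconsistent; see (18) and (28). Requiring the dominating class to have probability at least $1-\eta$ everywhere is the noise condition of (20). In the two-class case, its algorithmic consequences are known. Error $\eta+\varepsilon$ is attainable in polynomial time by (7), with sharper results in (5) and (12). Doing better is hard, for statistical queries by (9) and (22), and up to a constant factor under a lattice assumption by (10).

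Less is known for $k\ge3$. The noise-tolerant algorithms of (1) and (8) restrict the distribution of the input. The closest work is (11), which proves statistical query lower bounds under random label noise. It requires one row of the noise matrix to be a convex combination of the others, and this cannot happen when every input has a dominating class. To our knowledge, it has been open whether a dominating class makes multi-class linear classification tractable. The best lower bound on the error has been the value $\eta$ inherited from two classes.

We show that it does not. Even if the Bayes class has probability 99% at every input, an efficient statistical query learner cannot improve on the error $1-1/k$ of guessing when $k$ grows, however slowly. More generally, the noise level is amplified by a factor of nearly $k$. A version of this bound holds for all polynomial-time learners under a standard cryptographic assumption. An algorithm shows that amplification by a factor of order $k$ can be matched in quasi-polynomial time.

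The rest of the article proceeds as follows. Section 2 describes the model and the learners. Section 3 treats ideal performance, and Section 4 states the lower and upper bounds on actual performance. Section 5 examines three examples. All proofs are in the Appendix.

## 2. Multi-class margins and statistical queries

Let $X$ lie in the unit ball of $\mathbb R^d$, let $Y\in\{1,\dots,k\}$, and write $Err(h)=P(h(X)\ne Y)$. For $\gamma>0$ and $0<\eta<1/2$, let $\mathcal P(d,k,\gamma,\eta)$ be the set of distributions for which there are vectors $w_1,\dots,w_k$ of norm at most one and a function $\bar y(x)$ such that, almost surely,

$$\langle w_{\bar y(x)}-w_j,x\rangle\ge\gamma\quad\text{for all } j\ne\bar y(x), \tag{2.1}$$

$$P(Y=\bar y(x)\mid X=x)\ge1-\eta. \tag{2.2}$$

Thus $\bar y$ is the Bayes rule, it is linear, and its generalized functional margin is at least $\gamma$. Nothing else is assumed about $X$ or about the distribution of the wrong labels.

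A *statistical query learner of complexity $N$*, in the sense of (15), adaptively chooses at most $N$ functions $\varphi(x,y)$ with values in $[-1,1]$. For each it receives $P\varphi=E\varphi(X,Y)$ up to an arbitrary error of at most $1/N$. It may perform unlimited computation and may return any classifier, linear or not, randomized or not. The model includes standard methods for minimizing convex risks (13). It also includes gradient methods for nonconvex risks whose gradients are known to inverse polynomial accuracy.

A learner *attains error $\alpha$* on a set of distributions if, for each member and all admissible answers, its output satisfies $Err(h)\le\alpha$ with probability at least $2/3$. The same term is used for learners that receive independent examples. Logarithms are natural unless a base is shown.

## 3. Ideal generalization performance

Without a limit on computation, the model is easy. By Lemma 1 of (25), the ideal performance of $\psi$-learning over linear decision functions equals the Bayes error, which is at most $\eta$. Minimizing the empirical error over linear rules comes within $\varepsilon$ of it from polynomially many examples in $d$, $k$ and $1/\varepsilon$; see (24).

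For small $\eta$, even the linear loss is informative. The following is a multi-class form of the mean classifier of (27).

**Lemma 1.** *Suppose $\eta<1/k$, and put $u_j=E[X(I(Y=j)-1/k)]$. The rule that predicts class $j$ with probability $(1+\langle u_j,x\rangle)/k$ has error at most*

$$1-\frac1k-\frac{(1-k\eta)^2\gamma^2}{4k^2}.$$

*Half of this gain over guessing is attained with complexity polynomial in $d$, $k$, $1/\gamma$ and $1/(1-k\eta)$.*

For $k=2$, the condition $\eta<1/k$ is the dominating class condition itself. We show next that $1/k$ is the relevant scale in general.

## 4. Actual generalization performance

**Theorem 1.** *There are absolute constants $c_1,c_2>0$ with the following property. Let $2\le k\le\sqrt d$ and $0<\eta<1/2$. Let $\rho\ge c_1$ be an integer with $c_1\rho\log\rho\,\log(1/\eta)\le\log d$, and put*

$$\alpha=\min\Big\{1-\frac1k,\ \frac{(k-1)\eta}{\rho^2}\Big\},\qquad N=d^{\,c_2\rho/\log\rho}.$$

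*Then no statistical query learner of complexity $N$ attains an error below $\alpha-1/N$ on $\mathcal P(d,k,1/d,\eta)$. This remains true for the distributions whose Bayes error is at most $\alpha\,d^{-c_2/(\rho\log\rho)}$.*

In the proof, each class owns a block of coordinates, which carries a hidden bit saying whether that class is the Bayes class. A polynomial of low degree reads the bit, except on a rare tail event. This device is familiar from (6), (9), (17) and (26), and the difficulty of detecting hidden parities goes back to (3) and (15).

The obstacle is (2.2), which must hold on the tail event too. The constructions of (9) and (22) give the tail to a majority class, and so cannot force an error above $\eta$. Our new step is to let the classes cover for one another. When the block of the observed label is unreadable, the bit of another class is switched on. Each unreadable block then adds only $O(1/k)$ to the noise at that input.

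A bound against all efficient learners requires a complexity assumption. We use the subexponential hardness of learning with errors (23), as do (10) and (26). Restricting to binary secrets costs only a logarithmic factor in the dimension and a polynomial factor in the noise; see (4).

**Assumption A:** (Learning with errors) There are $\kappa_0\in(1/2,1)$, moduli $Q$ with $r^3\le Q\le r^{O(1)}$, and efficiently samplable integer noise distributions on $[-Q/r^3,Q/r^3]$, for which the following holds. Let $s$ be uniform on $\{0,1\}^r$. No algorithm running in time $2^{r^{\kappa_0}}$ distinguishes, with advantage $2^{-r^{\kappa_0}}$ for all large $r$, independent samples $(a,\langle a,s\rangle+e \bmod Q)$ from uniform samples. Here $a$ is uniform on $\mathbb Z_Q^r$ and $e$ is the noise.

**Theorem 2.** *Suppose Assumption A holds. Fix any $\eta\in(0,1/2)$ and let $k=\lceil\log^4d\rceil$. No learner that runs in time polynomial in $d$ on independent examples, and returns a classifier evaluable in polynomial time, attains error $1-k^{-1/2}$ on $\mathcal P(d,k,1/d,\eta)$ for all large $d$.*

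The next result goes in the opposite direction.

**Theorem 3.** *Let $d\ge2$, $\gamma\le1/2$ and $\theta,\varepsilon\in(0,1]$, and let $1\le g\le k-1$ be an integer. There is a statistical query learner that attains error*

$$(1+\theta)\Big\lceil\frac{k-1}{g}\Big\rceil\eta+\varepsilon$$

*on $\mathcal P(d,k,\gamma,\eta)$, with complexity and running time*

$$(k/\varepsilon)^{O(1)}\,(d/\gamma)^{O(g^2\log(2g/\theta)\log(1/\gamma))}.$$

The learner is the multicalibration procedure of (14). Its analysis uses the rational approximation of the sign function from (2), which was applied to margin learning in (16).

**Remark 1:** With $g=\theta=1$, error $2(k-1)\eta+\varepsilon$ is attained in quasi-polynomial time, with an exponent free of $k$. To lower the error to order $k\eta/g$, an exponent of order $g^2\log g\,\log(1/\gamma)$ suffices. An exponent of order $\sqrt g/\log g$ is necessary in the range of Theorem 1.

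**Remark 2:** The distributions in Theorem 1 use exact parities, which a learner outside the statistical query model could attack by linear algebra. Theorem 2 has no such weakness.

## 5. Examples

### *5.1. Many classes: The critical noise level*

Taking $\rho^2\le k\eta$ in Theorem 1 gives $\alpha=1-1/k$, and hence the following.

**Corollary 1.** *Suppose $k\le\sqrt d$, $k\eta\to\infty$ and $\log(1/\eta)=o(\log d)$. For every $C>0$ and all large $d$, no statistical query learner of complexity $d^C$ attains error $1-1/k-d^{-C}$ on $\mathcal P(d,k,1/d,\eta)$, even for Bayes error tending to zero. If $\eta$ is fixed and $k\ge\log^2d$, then attaining error $1-1/k-1/d$ requires complexity $\exp(c\log^2d/(\log\log d)^2)$, where $c>0$ depends only on $\eta$.*

Together with Lemma 1, this locates the noise level at which efficient statistical query learning breaks down. It is $1/k$, up to a factor growing arbitrarily slowly.

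### *5.2. Convex and nonconvex losses: Arbitrary kernels*

Let $\Psi$ be any map from $\mathbb R^d$ into the unit ball of a Hilbert space. Let $\mathcal F$ consist of the decision functions $f_j=\langle v_j,\Psi\rangle$ with $\sum_j\|v_j\|^2\le B^2$. Let $V(f(x),y)$ be any loss that is convex and 1-Lipschitz in $f(x)\in\mathbb R^k$.

**Corollary 2.** *Under the conditions of Theorem 1, one of the distributions in that theorem admits $f^0\in\mathcal F$ with*

$$Err(f^0)\ge\alpha-1/N,\qquad EV(f^0)\le\inf_{f\in\mathcal F}EV(f)+2B/N.$$

Thus, for polynomial $B$ and growing $\rho$, no such loss and no kernel separates a good rule from a useless one by more than a superpolynomially small amount. By contrast, take $\Psi(x)=x$ and $B=d\sqrt k$. Then the $\psi$-risk of the Bayes rule is twice the Bayes error, while that of $f^0$ is at least $2(\alpha-1/N)$.

### *5.3. Three classes: Feature selection*

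For two classes, error $\eta+\varepsilon$ is attained with complexity polynomial in $d$, $1/\gamma$ and $1/\varepsilon$. This fails as soon as there is a third class.

**Theorem 4.** *For every $\eta\in(0,1/2)$ and $C>0$ there is $\varepsilon>0$ such that, for all large $d$, no statistical query learner of complexity $d^C$ attains error $\eta+\varepsilon$ on $\mathcal P(d,3,1/d,\eta)$. This holds even if the Bayes rule involves a number of variables depending only on $C$.*

For such sparse rules, a sample of size $O(\log d)$ is statistically sufficient for any fixed accuracy. The obstruction is therefore purely computational.

## 6. Conclusion

A dominating class and a large margin make multi-class linear classification statistically easy, but they do not make it tractable. Efficient learning amplifies the noise by a factor of nearly $k$, and becomes impossible for statistical queries once $k\eta$ is large.

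Two gaps remain. Theorem 3 needs quasi-polynomial time, and we do not know whether error $O(k\eta)$ is attainable in polynomial time. Also, for fixed $k\ge3$ and fixed $\varepsilon$, our lower bounds do not exclude a polynomial whose degree depends on $k$ and $\varepsilon$.

## Appendix A: Technical proofs

We write $\|p\|_1$ for the sum of the absolute coefficients of a polynomial $p$. This norm is submultiplicative. The following standard lemma is used for Theorems 1 and 4.

**Lemma 2.** *Under $P_0$, let $Y$ be independent of $X$, with $\max_jP_0(Y=j)=1-\alpha$. Let $P_S$ be a random distribution such that $E_S|P_S\varphi-P_0\varphi|\le\beta$ whenever $|\varphi|\le1$. If $8N^2\beta\le1$, then no learner of complexity $N$ attains an error below $\alpha-1/N$ on the family $\{P_S\}$.*

**Proof:** Fix the randomness of the learner and answer each query $\varphi$ by $P_0\varphi$. This determines at most $N$ queries and an output $h$. Add the loss of $h$ as a last query; its mean under $P_0$ is at least $\alpha$. By Markov's inequality, all these queries satisfy $|P_S\varphi-P_0\varphi|\le1/N$, except with probability $(N+1)N\beta\le1/4$. In that case the answers are admissible for $P_S$, and $Err(h)\ge\alpha-1/N$ under $P_S$. Averaging over the randomness of the learner gives an $S$ on which it fails with probability at least $3/4$. □

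**Proof of Lemma 1:** Put $p_j(x)=P(Y=j\mid X=x)$. Since $\sum_j(p_j-1/k)=0$, conditions (2.1) and (2.2) give

$$\sum_j\langle w_j,u_j\rangle=E\sum_{j\ne\bar y(X)}\Big(\frac1k-p_j(X)\Big)\langle w_{\bar y(X)}-w_j,X\rangle\ge\frac{(1-k\eta)\gamma}{2}.$$

Hence $\sum_j\|u_j\|^2\ge(1-k\eta)^2\gamma^2/(4k)$. We have $\sum_ju_j=0$ and $\|u_j\|\le1-1/k$, so the rule is well defined. Its accuracy is $1/k+k^{-1}\sum_j\|u_j\|^2$. If the $u_j$ are replaced by close estimates $\hat u_j$, centered to sum to zero, the accuracy is $1/k+k^{-1}\sum_j\langle\hat u_j,u_j\rangle$. So $dk$ queries of inverse polynomial tolerance suffice. □

**Proof of Theorem 1:** Put

$$m=\Big\lfloor\frac{\log d}{6\log(4e\rho)}\Big\rfloor,\qquad r=\rho m,\qquad \delta=4e^{-2m/\rho}.$$

For $c_1$ large and $c_2$ small, the assumptions imply $d\ge6^4$ and

$$e^{m/\rho}\ge24e/\eta,\qquad \max(32,k,N)\le e^{r/12}. \tag{A.1}$$

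Let $q=\min\{1/k,\eta/\rho^2\}$. Set $q_j=q$ for $j\ge2$, and $q_1=1-(k-1)q$. Then $\max_jq_j=q_1=1-\alpha$.

*Step 1: Blocks.* Each class $j\ge2$ owns a block $b_j$ of two strings in $\{0,1\}^r$. Each string $a$ has its own key $S$, drawn independently and uniformly from the nonempty subsets of $\{1,\dots,r\}$. Put $t=\sum_{i\in S}a_i$. Call the string *even* or *odd* according to the parity of $t$, and *central* if $-m\le t-|S|/2<m$. By Hoeffding's inequality, a uniform even string fails to be central with probability at most $\delta$.

A block is *readable* if both strings are even and central. It is *blurred* if both are even and at least one is not central. Define two distributions for a block.

- Under $\nu_1$, the two strings are independent uniform even strings.
- Under $\nu_0$, a fair coin selects one string, which is drawn uniformly even. The other is drawn uniformly odd if the first is central, and uniformly even otherwise.

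Under $\nu_1$ a block is readable or blurred, and under $\nu_0$ it is never readable. Under either, it is blurred with probability at most $2\delta$. Considering the outcome of the coin that selects a noncentral string gives

$$\nu_1(b)\le2\nu_0(b)\quad\text{for every blurred block } b. \tag{A.2}$$

*Step 2: Examples.* Order the $k$ classes by sampling without replacement with weights $q_j$, and let $Y$ be the first class. Visit the classes in this order until a *winner* appears. Class 1 wins when it is reached. A class $j\ge2$ draws its block from $\nu_1$, and wins if the block is readable. All classes $j\ge2$ after the winner draw their blocks from $\nu_0$.

The winner is a function $\bar y(b)$ of $b=(b_2,\dots,b_k)$. It is the unique class with a readable block, or class 1 if there is none.

*Step 3: The dominating class.* Let $\mathcal E$ be the set of classes whose blocks are blurred, and call $b$ *good* if $q|\mathcal E|\le\eta/3$. Fix a good $b$. The classes before the winner form a sequence $i_1,\dots,i_l$ in $\mathcal E$. The probability that the order begins with $i_1,\dots,i_l,\bar y(b)$ is

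$$q_{\bar y(b)}\prod_{s=1}^l\frac{q}{1-sq}.$$

By (A.2), the joint probability of $b$ and this sequence is at most $(2q/(1-q|\mathcal E|))^l$ times that of $b$ and the empty sequence. There are at most $|\mathcal E|^l$ such sequences. Put $z=2q|\mathcal E|/(1-q|\mathcal E|)$, so that $z\le\eta$. Then

$$P(Y=\bar y(b)\mid b)\ge\Big(\sum_{l\ge0}z^l\Big)^{-1}=1-z\ge1-\eta. \tag{A.3}$$

Given the order and the earlier blocks, each block is blurred with probability at most $2\delta$. Let $s=\lceil\eta/(3q)\rceil$. Then $s\ge\rho^2/3$ and $(k-1)/s\le3/\eta$. By (A.1),

$$P(b\text{ is not good})\le\binom{k-1}{s}(2\delta)^s\le(6e\delta/\eta)^s\le e^{-ms/\rho}\le e^{-r/3}. \tag{A.4}$$

From now on $S$ also denotes the collection of all keys. Let $P_S$ be the distribution conditioned on $b$ being good. This conditioning does not affect (A.3). The label differs from the winner only if $Y\ne1$ and $b_Y$ is blurred. So the Bayes error is at most $4\alpha\delta\le\alpha e^{-m/\rho}$, which gives the stated bound.

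*Step 4: The margin.* For a string with key $S$, let $U$ be the set of the $m$ even integers in $[|S|/2-m,|S|/2+m)$, and put

$$p(a)=\frac1{(m-1)!}\prod_{u\in U}(t-u).$$

This vanishes when $a$ is even and central. Otherwise $|p(a)|\ge1$, because the $i$-th smallest distance from $t$ to a point of $U$ is at least $\max(1,i-1)$. With $M=(4e\rho)^{2m}\le d^{1/3}$, we have

$$\|p\|_1\le(2r)^m/(m-1)!\le m(2e\rho)^m\le\sqrt M.$$

Let $f_1=0$. For $j\ge2$, let $f_j$ be $1/2$ minus the sum of $p^2$ over the two strings of $b_j$. Then $f_j=1/2$ if $b_j$ is readable, and $f_j\le-1/2$ otherwise. So the winner leads every other class by at least $1/2$. Also $\|f_j\|_1\le3M$.

Let $X$ list the constant and all multilinear monomials of degree at most $2m$ in each single string, divided by $\sqrt D$, where $D$ is their number. Then

$$D\le2k(e\rho/2)^{2m}\le kM\le d^{5/6}.$$

Pad $X$ with zeros to dimension $d$. It has norm at most one and determines $b$. Let $w_j$ be the coefficient vector of $f_j$ divided by $3M$. The margin is at least $1/(6M\sqrt D)\ge1/d$. Hence $P_S\in\mathcal P(d,k,1/d,\eta)$.

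*Step 5: Queries.* Under $P_0$, let $Y$ have distribution $(q_j)$, and let the strings be uniform and independent of $Y$. Let $\varphi$ take values in the unit ball of a Hilbert space.

Consider the distribution of Step 2, and fix the order of the classes and the coins of Step 1. This fixes $Y$ and an order $a_1,\dots,a_{2k-2}$ in which the strings are generated. Each $a_i$ is uniform subject to $\chi_{S_i}(a_i)=\sigma_i$. Here $\chi_{S_i}(a_i)=(-1)^t$, and the sign $\sigma_i$ depends only on earlier strings and their keys. The density with respect to uniform strings is therefore

$$\prod_i\big(1+\sigma_i\chi_{S_i}(a_i)\big)=1+\sum_i\sigma_i\chi_{S_i}(a_i)\prod_{l<i}\big(1+\sigma_l\chi_{S_l}(a_l)\big).$$

The last product is a probability density for the earlier strings. So the $i$-th term contributes to the mean of $\varphi$ the Fourier coefficient at $S_i$ of a function of $a_i$. That function has norm at most one everywhere and does not depend on $S_i$. By Parseval's identity, the expected norm of the coefficient is at most $(2^r-1)^{-1/2}$.

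Summing over $i$, averaging over the order and the coins, and using (A.4), we obtain

$$E_S\|P_S\varphi-P_0\varphi\|\le2k(2^r-1)^{-1/2}+2e^{-r/3}\le4ke^{-r/3}=:\beta. \tag{A.5}$$

By (A.1), $8N^2\beta\le1$. Lemma 2 completes the proof. □

**Proof of Corollary 1:** For the first claim, let $\rho\to\infty$ so slowly that $\rho^2\le k\eta$ and $\rho\log\rho\,\log(1/\eta)=o(\log d)$. For the second, take $\rho$ to be the integer part of a small multiple of $\log d/\log\log d$. □

**Proof of Corollary 2:** Let $f^0$ minimize the $V$-risk over $\mathcal F$ under $P_0$. Since $P_0$ has finite support, there are subgradients $G(x,y)$ of $V(\cdot,y)$ at $f^0(x)$ with $P_0\langle G,f-f^0\rangle\ge0$ for all $f\in\mathcal F$. The function $\varphi=(G_j\Psi)_{j\le k}$ has norm at most one. By convexity,

$$P_S\big(V(f)-V(f^0)\big)\ge P_S\langle G,f-f^0\rangle\ge-2B\,\|P_S\varphi-P_0\varphi\|.$$

Apply (A.5) and Markov's inequality to $\varphi$ and to the 0-1 loss of $f^0$. For some $S$, both deviations are at most $1/N$. □

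**Proof of Theorem 2:** In the proof of Theorem 1, the keys influence one another in a circular way across examples. A reduction requires a fixed order, so we arrange the covering differently. Fix $\kappa\in(1/2,\kappa_0)$ and let $r$ be large. Put

$$d=\lceil\exp(r^\kappa)\rceil,\qquad k=\lceil\log^4d\rceil\sim r^{4\kappa},\qquad\theta=2r/k,\qquad R=\lceil\sqrt r\log r\rceil.$$

*Step 1: Blocks.* Class $j$ has an independent secret $s_j$. Its block, carrying a bit $\sigma_j$, is $(a_j,b_j)$, where $a_j$ is uniform and

$$b_j=\langle a_j,s_j\rangle+e_j+\sigma_j\lfloor Q/2\rfloor \bmod Q.$$

Represent residues in $(-Q/2,Q/2]$, and put $t_j=(b_j-\langle a_j,s_j\rangle)/Q$, computed over the reals. Then $t_j$ is within $2/r^3$ of an integer if $\sigma_j=0$, and of a half-integer if $\sigma_j=1$.

A block with $\sigma_j=0$ is *readable* if $|t_j|\le R+1/2$, and *blurred* otherwise. Blurring requires $|\langle a_j,s_j\rangle|\ge RQ$. By Hoeffding's inequality, this event has probability at most $\delta=2\exp(-2(R-1)^2/r)\le1/(ek)$.

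*Step 2: Examples.* Let $\xi_1,\dots,\xi_k$ be independent Bernoulli$(\theta)$ variables. Let $Y$ be the first $j$ with $\xi_j=1$, or $k$ if there is none. Generate the blocks in the order $j=1,\dots,k$ as follows.

- If a winner has already appeared, set $\sigma_j=1$.
- Otherwise, if $\xi_j=1$, set $\sigma_j=0$. Class $j$ is the winner if its block is readable.
- Otherwise, let $\sigma_j$ be a fair random bit.

There is no winner with probability at most $(1-\theta/2)^k\le e^{-r}$. More than $r$ blocks are blurred with probability at most $(k\delta)^r\le e^{-r}$. Let $P_s$ be the distribution conditioned on neither event occurring.

Under $P_s$, the winner $\bar y$ is the last class with a readable block. The joint probability of the blocks and of $\xi_1,\dots,\xi_{\bar y-1}$ factorizes over the classes. A class $j<\bar y$ can have $\xi_j=1$ only if its block is blurred. In that case the conditional probability of $\xi_j=1$ is $\theta/(\theta+(1-\theta)/2)\le2\theta$. Hence

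$$P_s(Y\ne\bar y\mid\text{blocks})\le2\theta r=4r^2/k\le\eta.$$

*Step 3: The margin.* Let $L=2\lceil20(R+1)\log(12k)\rceil$. Let $F(t)$ be the Taylor polynomial of $\cos2\pi t$ of degree $L-1$, minus $(t/(R+1/2))^L$. The Taylor remainder is at most $(2\pi e|t|/L)^L$ in absolute value. Therefore

$$F(t)=\cos2\pi t-\lambda(t)\Big(\frac{t}{R+1/2}\Big)^L,\qquad \tfrac12\le\lambda(t)\le\tfrac32.$$

There are three cases.

- If $\sigma_j=1$, the cosine is negative, so $F(t_j)\le0$.
- If the block is blurred, then $|t_j|\ge R+3/4$. The power is at least 2, so $F(t_j)\le0$.
- If the block is readable, then $|t_j|\le R+1/4$. The power is at most $1/(12k)$ and the cosine is at least $1-8\pi^2/r^6$. So $1-1/(4k)\le F(t_j)\le1$.

With $f_j=jF(t_j)$, the winner thus leads every other class by at least $3/4$.

Let $X$ list the monomials of degree at most $L$ in the entries of $(a_j,b_j)/Q$, for each $j$, scaled into the unit ball. Their number and the norms $\|f_j\|_1$ are at most

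$$r^{O(L)}=\exp(O(\sqrt r\log^3r))=d^{o(1)}.$$

After padding, $P_s\in\mathcal P(d,k,1/d,\eta)$.

*Step 4: The reduction.* Suppose the learner exists. Let $H_j$ be the distribution in which $Y$ and the first $j$ blocks are generated as in Step 2, without conditioning, and the other blocks are uniform. Run the learner within its time bound, and evaluate its output on $k^2$ fresh examples. Accept if the empirical accuracy is at least $k^{-1/2}/2$.

Each example from $H_k$ is within $2e^{-r}$ of $P_s$ in total variation, and $d^{O(1)}e^{-r}\to0$. So under $H_k$ we accept with probability at least $2/3-o(1)$. Under $H_0$ the label is independent of $X$, and every classifier has accuracy at most $\theta+(1-\theta)^k=o(k^{-1/2})$. So under $H_0$ we accept with probability $o(1)$.

Now suppose we are given samples as in Assumption A. Choose $j$ uniformly and draw $s_1,\dots,s_{j-1}$. For each example, draw the $\xi_i$ and generate the first $j-1$ blocks. This allows us to generate $\sigma_j$. Take a fresh given sample $(a,b)$, use $(a,b+\sigma_j\lfloor Q/2\rfloor \bmod Q)$ as block $j$, and make the later blocks uniform.

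The examples follow $H_j$ if the given samples have a secret, and $H_{j-1}$ if they are uniform. The test therefore has advantage at least $1/(2k)$, and it runs in time $d^{O(1)}\le2^{r^{\kappa_0}}$. This contradicts Assumption A. □

**Proof of Theorem 3:** Let $p(x)$ be the vector of conditional class probabilities, and write $p_G=\sum_{j\in G}p_j$.

*Step 1: Polynomials.* Put $\kappa=\theta/(4(g+1))$, $s=\lceil\log_9(g/\kappa)\rceil$, $L=\lceil\log_2(2/\gamma)\rceil$, and

$$A(u)=\prod_{i=0}^L(u+2^{1-i})^{2s}.$$

For $\gamma\le u\le2$, some $2^{1-i}$ lies in $[u,2u]$, so $A(-u)\le9^{-s}A(u)$. For all real $u$, we have $A(u)+A(-u)\ge(\gamma/2)^{2s(L+1)}$.

Let $G$ be a set of at most $g+1$ classes, and put $u_{ij}=\langle w_i-w_j,x\rangle$. Consider a knockout contest in $G$: the first class plays the second, the winner plays the third, and so on. Class $i$ beats class $j$ with probability $A(u_{ij})/(A(u_{ij})+A(u_{ji}))$. Let $a_j(x)$ be the probability that $j$ wins the contest. If $\bar y(x)\in G$, then $a_{\bar y(x)}(x)\ge1-g9^{-s}\ge1-\kappa$. Define

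$$W=\prod_{i<j\text{ in }G}\big(A(u_{ij})+A(u_{ji})\big),\qquad Q_j=W\,(a_j-\kappa),\quad j\in G.$$

Each pair meets at most once, so $Q_j$ is a polynomial in $x$. Its degree is at most $\Delta=s(L+1)g(g+1)$. Since $\|u_{ij}\|_1\le2\sqrt d$,

$$\sum_j\|Q_j\|_1\le K\inf_xW(x),\qquad K=(d/\gamma)^{O(\Delta)}.$$

If $Q_j(x)>0$, then $\bar y(x)\notin G\setminus\{j\}$, and hence $p_{G\setminus\{j\}}(x)\le\eta$. It follows that, for any numbers $\pi_j\ge(1+\theta)\eta$,

$$\sum_{j\in G}Q_j\Big(\frac{p_{G\setminus\{j\}}}{\pi_j}-1\Big)\le\frac{W}{1+\theta}-W\Big(1-\frac\theta4\Big)\le-\frac{\theta W}{4}. \tag{A.6}$$

*Step 2: The learner.* Put $\varepsilon'=\varepsilon/(3k)$ and $\tau=\theta\varepsilon\varepsilon'/(36k^2K)$. For each class $i$, partition the other classes into $\lceil(k-1)/g\rceil$ groups $H$ of size at most $g$. The learner maintains a probability vector $\hat p(x)$, initially uniform, and the rule $h(x)=\arg\max_j\hat p_j(x)$. For each pair $(i,H)$, put $G=H\cup\{i\}$ and

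$$C=\{x:\ h(x)=i,\ \hat p_H(x)\ge(1+\theta)\eta+\varepsilon'\}.$$

On $C$ we have $\hat p_{G\setminus\{j\}}\ge\hat p_H$ for every $j\in G$. Write $\mathbf 1_G\in\mathbb R^k$ for the indicator vector of $G$. The *tests* are the function $T(x)=\mathbf 1_{\{h(x)\}}$ and the functions

$$T(x)=\varepsilon'\,I(x\in C)\,\phi(x)\,\mathbf 1_{G\setminus\{j\}}/\hat p_{G\setminus\{j\}}(x),$$

for all $(i,H)$, all $j\in G$ and all monomials $\phi$ of degree at most $\Delta$. Their coordinates lie in $[-1,1]$.

For each test, estimate $E\langle\mathbf 1_{\{Y\}}-\hat p,T\rangle=E\langle p-\hat p,T\rangle$ to within $\tau$. If some estimate exceeds $2\tau$ in absolute value, replace $\hat p$ by the projection of $\hat p\pm(\tau/k)T$ onto the simplex, using the sign of the estimate, and repeat.

Each update lowers $E\|p-\hat p\|^2$ by at least $\tau^2/k$, and its initial value is at most one. So the learner stops within $k/\tau^2$ updates, which gives the stated complexity. At that point $|E\langle p-\hat p,T\rangle|\le3\tau$ for every test.

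*Step 3: The error.* Apply (A.6) on $C$ with $\pi_j=\hat p_{G\setminus\{j\}}$, take expectations, and expand each $Q_j$ in monomials. This gives

$$\frac\theta4P(C)\inf_xW(x)\le\frac{3\tau}{\varepsilon'}\sum_j\|Q_j\|_1,$$

so $P(C)\le\varepsilon/(3k^2)$. There are at most $k^2$ such sets. Outside their union,

$$1-\hat p_{h(x)}(x)\le\lceil(k-1)/g\rceil\big((1+\theta)\eta+\varepsilon'\big).$$

The first test gives $Err(h)\le E(1-\hat p_{h(X)}(X))+3\tau$, and the result follows. □

**Proof of Theorem 4:** Fix an integer $T>4C$. For $z\in\{-1,1\}^{2r}$, let $v_1$ and $v_2$ be the sums of its two halves, divided by $\sqrt r$. Let $\Gamma$ be the grid of values of $v=(v_1,v_2)$, and let $\mu_0$ be the distribution of $v$ for uniform $z$. Write $\mu\approx\mu'$ if two signed measures agree on all polynomials of degree at most $T$. For a transcendental number $\theta$, put

$$R_1=\{v\in\Gamma:\ v_1<\theta,\ v_2<\theta\}.$$

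*Step 1: Two measures.* We claim that $\theta$ and then $r$ can be taken so large that the following hold for every nonzero polynomial $p$ of degree at most $T$.

(i) If $p\ge0$ on $R_1$, then $\int p\,d\mu_0>0$.

(ii) It is impossible that $p\ge0$ on $R_1$ and $p\le0$ on $\Gamma\setminus R_1$.

Suppose (i) failed along sequences $\theta,r\to\infty$. A limit of normalized counterexamples would be a nonzero, nonnegative polynomial with nonpositive Gaussian mean, which is impossible.

For (ii) we use the argument of (21). Fix $\theta$ and suppose (ii) failed for infinitely many $r$. After a translation, a limit would be a nonzero polynomial $p$ that is nonnegative on the negative quadrant and nonpositive outside it. Write $p=v_1^l\tilde p$, with $\tilde p$ not divisible by $v_1$. At a generic point $(0,v_2)$ with $v_2<0$, the polynomial changes sign across the axis, so $l$ is odd. With $v_2>0$ it does not, so $l$ is even. This contradiction proves the claim.

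By (i), the moment vector of $\mu_0$ is interior to the cone generated by the moment vectors of the points of $R_1$. So there is a probability measure $\mu\approx\mu_0$ with support exactly $R_1$, and every signed measure is equivalent to one supported in $R_1$.

By (ii) and Stiemke's theorem of the alternative, there is a signed measure $\zeta\approx0$ on $\Gamma$ that is negative at every point of $R_1$ and positive at every other point.

*Step 2: Labels.* Let $f_1=0$, $f_2=v_1-\theta$ and $f_3=\lambda_0(v_2-\theta)$, where $\lambda_0>0$ is chosen to avoid ties on $\Gamma$. Class 1 has the largest score exactly on $R_1$. Let $R_2$ and $R_3$ be the regions of the other two classes. Write $\zeta=\zeta_2+\zeta_3-\zeta_1$, with $\zeta_j\ge0$ supported on $R_j$. Choose a signed measure $\xi\approx\zeta_2$ supported in $R_1$. With $a=\eta/2+\varepsilon$, let $P(v,Y=j)=\mu_j(v)$, where

$$\mu_1=(1-2a)\mu,\qquad\mu_2=a\mu+\lambda(\zeta_2-\xi),\qquad\mu_3=a\mu+\lambda(\zeta_3-\zeta_1+\xi).$$

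Take $\lambda>0$ so small that $\mu_2,\mu_3\ge0$ for all $a\ge\eta/2$. Then take $\varepsilon>0$ so small that $a\le1/3$ and $2\varepsilon\mu\le(1-\eta)\lambda\zeta_1$.

On $R_2$ and $R_3$ the labels are exact. On $R_1$,

$$\mu_2+\mu_3=2a\mu-\lambda\zeta_1\le\eta(\mu-\lambda\zeta_1)=\eta(\mu_1+\mu_2+\mu_3),$$

so (2.2) holds. Moreover $\mu_1\approx(1-2a)\mu_0$ and $\mu_2\approx\mu_3\approx a\mu_0$.

Draw $z$ uniformly given $v$. The conditional mean of $\prod_{i\in J}z_i$ given $v$ is a polynomial in $v$ of degree at most $|J|$. Hence $E(\prod_{i\in J}z_i\mid Y)=0$ for $1\le|J|\le T$.

*Step 3: Hiding the variables.* Let $x$ consist of $2r$ groups of $n_0=\lfloor(d-1)/(2r)\rfloor$ signs. Place $z_i$ at a uniformly chosen hidden position $S_i$ in group $i$, and make the other signs uniform. Append a constant, pad with zeros and divide by $\sqrt d$ to obtain $X$. The Bayes rule involves $2r$ variables. Its margin is of order $d^{-1/2}$, and so exceeds $1/d$ for large $d$.

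Given $Y=y$, the density of $x$ with respect to uniform signs is

$$1+\sum_{|J|>T}c_{y,J}\prod_{i\in J}x_{i,S_i},\qquad|c_{y,J}|\le1.$$

For fixed $J$, the $n_0^{|J|}$ possible products are orthonormal. By Bessel's inequality, Lemma 2 applies with $\beta=4^rn_0^{-(T+1)/2}$ and $\alpha=2a=\eta+2\varepsilon$. Since $T>4C$, we may take $N=d^C$ for all large $d$. □
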